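\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dlab}{\langle\!\langle}
\newcommand{\drab}{\rangle\!\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\let\geq\geqslant
\let\leq\leqslant
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[First order operators with singular potentials]{On essential self-adjointness for first order differential operators with singular potentials}
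\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric first order systems, not necessarily elliptic, on domains in $\IR^d$ which are complete with respect to the propagation velocities. G.~Nenciu and I.~Nenciu proved that such a system is essentially self-adjoint if its potential is locally bounded and its weight and leading coefficients are $C^1$. We allow the potential and the weight to be unbounded, under a Carleman type condition on their oscillation. The condition holds in $\BMO$ and for generic potentials in $L^2_\loc$. For a two-parameter family of oscillation bounds it becomes an integral test, which we prove to be necessary and sufficient. For smooth symbols of constant rank, the divergence of $\int^\infty dp/\|V\|_{L^p}$ suffices, and this is optimal for Maxwell's equations. For general smooth symbols, no integrability condition short of boundedness suffices.
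\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This note concerns the operator
\begin{equation}\label{E:1.1}
\ID=E^{-1}L,\qquad L=L_0+V,\qquad L_0=\frac12\sum_{j=1}^d\big(A^jD_j+D_jA^j\big)
\end{equation}
on a domain $\Om\subset\IR^d$. Here $D_j=-i\partial_j$, and $E>0$, $A^j$, $V$ are Hermitian $k\times k$ matrix-valued functions. On $C_0^1(\Om)^k$, the operator $\ID$ is symmetric for the energy scalar product
\[
\dlab\Phi,\Psi\drab_E=\int_\Om\langle\Phi(x),E(x)\Psi(x)\rangle\,dx .
\]
We ask how singular the potential $V$ and the weight $E$ may be inside $\Om$ if $\ID$ is to be essentially self-adjoint.

The classical criteria require that no signal can leave $\Om$ in finite time. Chernoff \cite{Ch1} proved such a criterion for smooth coefficients, and Fattorini \cite{Fa} for $A^j\in C^1(\IR^d)$ and continuous $V$. Our starting point is the theorem of G.~Nenciu and I.~Nenciu \cite[Theorem 2.1]{NN}. Let $E,A^j\in C^1(\Om)$, and let
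\begin{equation}\label{E:1.2}
M_{jl}=\operatorname{Tr}\big(E^{-1/2}A^jE^{-1}A^lE^{-1/2}\big)
\end{equation}
be the velocity matrix. Suppose that $M\leq\widehat M$ for a smooth $\widehat M>0$ such that the Riemannian metric $\widehat M^{-1}$ is complete. Then $\ID$ is essentially self-adjoint for every $V\in L^\infty_\loc(\Om)$.

There are several related results. Cowling and Martini \cite{CM} treat smooth operators by means of the sub-Finsler geometry of the symbol. Bandara and Saratchandran \cite{BS} consider elliptic operators on manifolds with rough metrics. Panov \cite{Pa} treats locally Lipschitz, divergence free $A^j$ of linear growth, with $V=0$. Potentials which confine by growing at $\partial\Om$ are studied in \cite{NNO}.

In the results just quoted which do not require ellipticity, $V$ is locally bounded. The localization theorems of \cite{Ch2} and \cite[Theorem 2.1 ii]{NN} do allow interior singularities, but they assume essential self-adjointness when the singular part of $V$ is truncated to a compact set. For elliptic operators this is checked with Sobolev or Hardy inequalities, which are unavailable in general. For scalar transport equations, renormalization handles terms of order zero in $\BMO$ or in exponential classes \cite{Mu,CJMO}, but that method does not extend to systems. We know of no earlier criterion which allows unbounded potentials for arbitrary symbols.

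We show that for general systems what matters is the oscillation of $V$, and not its size. For $F\in L^2(\IR^d)$ put
\begin{equation}\label{E:1.3}
\Theta_F(r,h)=\sup_{y\in\IR^d,\ |z|\leq h}\bigg(\frac1{|B_r|}\int_{B_r(y)}\|F(x+z)-F(x)\|^2\,dx\bigg)^{1/2}.
\end{equation}
Our first result, Theorem~\ref{T:1}i., gives essential self-adjointness when a series formed from the local oscillations \eqref{E:1.3} of $V$ and $E^{1/2}$ diverges. This covers $V,E^{1/2}\in\BMO_\loc$. It also covers a residual set of potentials in $L^2_\loc$, simultaneously for all complete systems with locally bounded weight. For the class defined by
\[
\Theta(r,h)\leq C\,\frac{b(h)}{\kappa(r)},\qquad 0<h\leq r\leq1,
\]
with nondecreasing $\kappa$ and $b$, the criterion is satisfied if
\begin{equation}\label{E:1.4}
\kappa(0+)>0\qquad\text{or}\qquad\int_0^1\frac{d\kappa(r)}{b(r)}=\infty .
\end{equation}
Under a monotonicity normalization of $\kappa$ and $b$, Theorem~\ref{T:2} shows that \eqref{E:1.4} is also necessary, both for $V$ and for $E^{1/2}$. The counterexamples are $2\times2$ systems in the plane with smooth, bounded $A^j$. They also show that $L^\infty_\loc$ in \cite{NN} cannot be replaced by any larger Orlicz class.

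Size conditions become available when the symbol has constant rank, as it does for electromagnetic, acoustic and elastic waves. Our second result, Theorem~\ref{T:1}ii., says that for smooth symbols of this kind it suffices that $\int^\infty dp/\|V\|_{L^p(K)}$ diverge for each compact $K$. This is optimal for Maxwell's equations (Proposition~\ref{P:1}).

The first proof estimates the flux of energy across frequency shells, in the manner of \cite{CCFS}, and concludes as in Carleman's criterion for Jacobi matrices \cite{Be}. The relevance of $\BMO$ to commutators goes back to \cite{CRW}. The second proof combines a coercivity estimate of the type found in \cite{SW} with Nussbaum's theorem \cite{Nu}. The growth condition on $L^p$ norms is familiar from Yudovich's work on the Euler equations \cite{Yu}. The main counterexample is built from the Golay--Rudin--Shapiro recursion \cite{Go,Ru}. It exploits the failure of $L^p$ estimates for non-commuting systems, discovered by Brenner \cite{Br}.

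Section~\ref{S:2} contains the main theorem and its proof, and Section~\ref{S:3} its corollaries. Optimality is proved in Section~\ref{S:4}, and Section~\ref{S:5} deals with wave propagation.

Two remarks delimit our claims. First, optimality refers to classes of coefficients: we do not characterize essential self-adjointness for an individual $V$. Second, the novelty lies in the hypotheses on $V$ and $E$. We use Lipschitz leading coefficients and the cut-off formulation of completeness, both of which are standard.

\section{The main result}\label{S:2}

Throughout we assume that
\begin{equation}\label{E:2.1}
A^j\ \text{is locally Lipschitz},\qquad V\in L^2_\loc(\Om),\qquad E\in L^1_\loc(\Om),\qquad E^{-1}\in L^\infty_\loc(\Om).
\end{equation}
Let $\cH_E\subset L^2_\loc(\Om)^k$ be the Hilbert space of measurable functions of finite energy. Then $\cD(\ID)=C_0^1(\Om)^k$ is dense in $\cH_E$, and $\ID$ is symmetric. We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the unweighted scalar product and norm. Scalar products are linear in the second argument. The symbol is $\sigma(x,\xi)=\sum_jA^j(x)\xi_j$.

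Completeness means the following: there are a constant $C_0$ and compactly supported Lipschitz functions $g_N:\Om\to[0,1]$ such that
\begin{equation}\label{E:2.2}
g_N\to1\quad\text{a.e.},\qquad \pm\,\sigma(x,\nabla g_N(x))\leq C_0E(x)\quad\text{a.e.}
\end{equation}
The hypothesis of \cite{NN} implies \eqref{E:2.2}. Indeed, $\|E^{-1/2}\sigma(x,\xi)E^{-1/2}\|^2\leq\langle\xi,M\xi\rangle$ by \eqref{E:1.2}. Hence one can take $g_N=(1-\delta/N)_+$, where $\delta$ is the distance to a fixed point in the metric $\widehat M^{-1}$.

We say that a matrix-valued $F\in L^2(\IR^d)$ satisfies the \emph{Carleman condition} if there are numbers $r_n>0$, $n\geq1$, with $r_{n+1}\leq r_n/2$ and
\begin{equation}\label{E:2.3}
\sum_{n=1}^\infty\frac1{\mu_n}=\infty,\qquad\text{where}\quad \mu_n=1+\sup_{1\leq m\leq n\leq l}2^{\,l-m}\,\Theta_F(r_m,r_l).
\end{equation}
The scales $r_n$ may be chosen freely, and may be as sparse as one likes.

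\begin{theorem}\label{T:1}
Assume \eqref{E:2.1} and \eqref{E:2.2}. Then $\ID$ is essentially self-adjoint in each of the following cases.
\begin{itemize}
\item[i.] Every point of $\Om$ has a neighborhood on which $V\oplus E^{1/2}=F+F'$, where $F\in L^2(\IR^d)$ satisfies the Carleman condition and $F'$ is bounded.
\item[ii.] $A^j\in C^\infty(\Om)$, the rank of $\sigma$ is constant on $\Om\times(\IR^d\setminus\{0\})$, $E\in L^\infty_\loc(\Om)$, and
\begin{equation}\label{E:2.4}
\int_2^\infty\frac{dp}{1+\|V\|_{L^p(K)}}=\infty\qquad\text{for every compact }K\subset\Om.
\end{equation}
\item[iii.] $V=V_1+V_2$ with Hermitian $V_1,V_2\in L^2_\loc(\Om)$, and $E^{-1}(L_0+V_1+\chi_KV_2)$ is essentially self-adjoint for every compact $K\subset\Om$.
\end{itemize}
\end{theorem}

The case $F=0$ of part i.\ contains \cite[Theorem 2.1 i]{NN}. Part iii.\ is \cite[Theorem 2.1 ii]{NN} under our weaker standing assumptions, and is a by-product of the proof.

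We prepare the proof with three lemmas. Fix an even $\varphi\in C_0^\infty(\IR^d)$ with $0\leq\varphi\leq1$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. The operator $S_r=\varphi(rD)$ is convolution with $\rho_r=r^{-d}\rho(\cdot/r)$, where $\rho$ is a Schwartz function of integral $1$. By the spectrum of a function we mean the support of its Fourier transform. Put
\[
N_r(F)=\sup_{y}\bigg(\frac1{|B_r|}\int_{B_r(y)}\|F\|^2\bigg)^{1/2}.
\]
This norm is translation invariant, so dividing $z$ into short steps gives
\begin{equation}\label{E:2.5}
N_r\big(F(\cdot+z)-F\big)\leq(1+|z|/h)\,\Theta_F(r,h)\qquad\text{for all }z\in\IR^d.
\end{equation}

\begin{lemma}\label{L:1}
Let $F\in L^2(\IR^d)$ and $r,h>0$. With $C$ independent of $F,r,h$:
\begin{itemize}
\item[i.] $\|Fu\|_2\leq CN_r(F)\|u\|_2$ if the spectrum of $u$ lies in $\{|\xi|\leq2/r\}$;
\item[ii.] $N_r(F-S_{4h}F)\leq C\,\Theta_F(r,h)$;
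\item[iii.] $\|[S_r,F]\|_{L^2\to L^2}\leq C\,\Theta_F(r,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part ii.\ follows from \eqref{E:2.5} and Minkowski's inequality.

Tile $\IR^d$ by cubes $Q_\alpha$ of side $r$, $\alpha\in\mathbb Z^d$. Suppose that the $L^2$ norm of a kernel on each $Q_\alpha\times Q_\beta$ is at most $c\,(1+|\alpha-\beta|)^{-d-1}$. By Young's inequality on $\mathbb Z^d$, the corresponding operator has norm at most $Cc$. In part i.\ we have $Fu=FS_{r/2}u$, and the kernel $F(x)\rho_{r/2}(x-y)$ satisfies this bound with $c=CN_r(F)$. In part iii.\ the kernel is $\rho_r(x-y)(F(y)-F(x))$. Substituting $y=x+z$ and using \eqref{E:2.5}, we get
\[
\iint_{Q_\alpha\times Q_\beta}\|F(y)-F(x)\|^2\,dx\,dy\leq Cr^{2d}(1+|\alpha-\beta|)^2\,\Theta_F(r,r)^2 .
\]
The rapid decay of $\rho$ now gives the bound with $c=C\,\Theta_F(r,r)$.
\end{proof}

The next lemma is the heart of part i. It shows that the flux through the frequency $1/r_n$ is controlled by the energy at nearby scales.

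\begin{lemma}\label{L:2}
Let $F\in L^2(\IR^d)$, and let $r_n$, $\mu_n$ be as in \eqref{E:2.3}. To each $u\in L^2$ one can assign a sequence $(\alpha_n(u))\in\ell^2$, depending only on $u$ and the scales, so that whenever $\mu_n<\infty$,
\begin{equation}\label{E:2.6}
\big|(v,[S_{r_n},F]u)\big|\leq C\mu_n\,\alpha_n(u)\,\alpha_n(v).
\end{equation}
\end{lemma}

\begin{proof}
Write $u=\sum_{m\geq0}u_m$, where $\widehat u_m$ is the restriction of $\widehat u$ to $\{1/r_m\leq|\xi|<1/r_{m+1}\}$, with $1/r_0=0$. Set
\[
\alpha_n(u)=\sum_m2^{-|n-m|}\|u_m\|_2 .
\]
This sequence is in $\ell^2$ by Young's inequality. Fix $n$, and put $S=S_{r_n}$ and
\[
t_{lm}=(v_l,[S,F]u_m)=(Sv_l,Fu_m)-(v_l,FSu_m).
\]
Since $[S,F]$ is bounded, it suffices to prove
\begin{equation}\label{E:2.7}
|t_{lm}|\leq C\mu_n\,2^{-|l-n|-|m-n|}\,\|v_l\|_2\|u_m\|_2 .
\end{equation}

We have $Su_m=u_m$ for $m<n$ and $Su_m=0$ for $m>n$. Thus $t_{lm}=0$ if $l$ and $m$ are both smaller or both larger than $n$. Taking adjoints if necessary, we may assume $m\leq n\leq l$. If $l\leq m+1$, then \eqref{E:2.7} follows from Lemma~\ref{L:1}iii.

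Let $l\geq m+2$. Then $t_{lm}=(w,Fu')$, where
\[
w=(S-1)v_l,\quad u'=u_m\quad\text{if }m<n;\qquad w=-v_l,\quad u'=Su_n\quad\text{if }m=n.
\]
The spectrum of $w$ lies in $\{|\xi|\geq1/r_l\}$, while those of $u'$ and $S_{4r_l}F$ lie in $\{|\xi|\leq1/(2r_l)\}$. Hence $t_{lm}=(w,(F-S_{4r_l}F)u')$. With $m'=\min(m+1,n)$, the spectrum of $u'$ also lies in $\{|\xi|\leq2/r_{m'}\}$. Parts i.\ and ii.\ of Lemma~\ref{L:1} give
\[
|t_{lm}|\leq C\,\Theta_F(r_{m'},r_l)\|v_l\|_2\|u_m\|_2\leq 2C\mu_n2^{-(l-m)}\|v_l\|_2\|u_m\|_2,
\]
which is \eqref{E:2.7}.
\end{proof}

We also need Friedrichs' lemma \cite{Fr}, in the following form.

\begin{lemma}\label{L:3}
If the $A^j$ are bounded and Lipschitz on $\IR^d$, then $[S_r,L_0]\to0$ strongly in $L^q$ as $r\to0$, for $1\leq q<\infty$. The same holds for a compactly supported mollifier in place of $S_r$.
\end{lemma}

\begin{proof}
We have $L_0=-i(A\cdot\nabla+\frac12\diver A)$, where $\diver A=\sum_j\partial_jA^j$ is bounded. The kernel of $[S_r,A\cdot\nabla]$ is
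\[
(A(y)-A(x))\cdot\nabla\rho_r(x-y)-\rho_r(x-y)\diver A(y).
\]
So the commutators are uniformly bounded on $L^q$. They tend to zero on $C_0^\infty$, which is dense.
\end{proof}

For part ii.\ we use the following result.

\begin{theorem}[Nussbaum \cite{Nu}]\label{T:N}
A symmetric operator $T$ is essentially self-adjoint if the vectors $\phi\in\bigcap_n\cD(T^n)$ with $\sum_n\|T^n\phi\|^{-1/n}=\infty$ span a dense subspace.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:1}]
We first reduce the theorem to a local statement, and then verify that statement in each case.

\medskip\noindent
\textit{\underline{Step 1.} Localization, and part iii.} We claim that it suffices to find an open cover of $\Om$ such that
\begin{equation}\label{E:2.8}
\im\,\dlab u,\ID^*u\drab_E=0
\end{equation}
for every $u\in\cD(\ID^*)$ with compact support in a member of the cover.

Let $\Psi\in\cD(\ID^*)$. The identity $(L\Phi,\Psi)=(\Phi,E\ID^*\Psi)$ extends by mollification to compactly supported Lipschitz $\Phi$. Hence, for real, compactly supported Lipschitz $g$, we have $g\Psi\in\cD(\ID^*)$ and
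\[
\ID^*(g\Psi)=g\,\ID^*\Psi-iE^{-1}\sigma(\cdot,\nabla g)\Psi .
\]
Suppose that $\ID^*\Psi=i\lambda\Psi$ with $\lambda$ real. If $g$ is supported in a member of the cover, then \eqref{E:2.8} for $u=g\Psi$ reads
\begin{equation}\label{E:2.9}
\lambda\int g^2\langle\Psi,E\Psi\rangle=\frac12\int\langle\Psi,\sigma(\cdot,\nabla(g^2))\Psi\rangle .
\end{equation}
This identity is linear in $g^2$. Using a smooth partition $\sum\eta_i^2=1$ subordinate to the cover, we see that it holds for $g=g_N$. By \eqref{E:2.2}, letting $N\to\infty$ gives $|\lambda|\,\|\Psi\|_E^2\leq C_0\|\Psi\|_E^2$. So $\Psi=0$ when $|\lambda|>C_0$, and both deficiency indices vanish. This proves the claim.

In case iii., let $K=\supp u$ and let $\ID_K$ be the truncated operator. Then $u\in\cD(\ID_K^*)$ and $\ID_K^*u=\ID^*u$. Since $\ID_K^*$ is symmetric, \eqref{E:2.8} holds.

\medskip\noindent
\textit{\underline{Step 2.} Part i.} Let $u\in\cD(\ID^*)$ be compactly supported in one of the neighborhoods in the hypothesis. Put $G=E^{1/2}$ and $f=G\,\ID^*u$. Then $u$, $Gu$, $f$ belong to $L^2$ and vanish outside $\supp u$, and $Lu=Gf$ in the sense of distributions.

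The expressions below involve the coefficients only near $\supp u$. We may therefore assume that the $A^j$ are bounded and Lipschitz on $\IR^d$, and that $V=V_1+V'$, $G=G_1+G'$. Here $V_1,G_1$ are the diagonal blocks of $F$, and $V',G'$ are bounded. Note that $\Theta_{V_1},\Theta_{G_1}\leq\Theta_F$.

Testing the equation with the smooth function $S_ru$ gives
\[
I_r:=(LS_ru,u)=(S_ru,Gf).
\]
The two expressions for $I_r$ yield, respectively,
\begin{equation}\label{E:2.10}
2i\im I_r=(u,[S_r,L]u),\qquad I_r=(Gu,S_rf)+(u,[S_r,G]f).
\end{equation}
As $r\to0$, the commutators of $S_r$ with $L_0$, $V'$ and $G'$ tend strongly to zero. By Lemma~\ref{L:2}, the remaining terms
\[
\varepsilon_n=|(u,[S_{r_n},V_1]u)|+|(u,[S_{r_n},G_1]f)|
\]
satisfy $\sum_n\varepsilon_n/\mu_n<\infty$. Since $\sum_n1/\mu_n=\infty$, we have $\varepsilon_n\to0$ along a subsequence. Along it, \eqref{E:2.10} shows that $\im I_{r_n}\to0$ and $I_{r_n}\to(Gu,f)=\dlab u,\ID^*u\drab_E$. This proves \eqref{E:2.8}.

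\medskip\noindent
\textit{\underline{Step 3.} Part ii.: compression to the kernel of the symbol.} Let $u\in\cD(\ID^*)$ have compact support. Now $f=Lu=E\ID^*u$ is in $L^2$, and we must show that $(u,f)$ is real. By \eqref{E:2.4} and H\"older's inequality, $V\in L^p_\loc$ for all $p<\infty$, and
\begin{equation}\label{E:2.11}
\sum_n\big(1+\|V\|_{L^{4n}(K)}\big)^{-1}=\infty\qquad\text{for every compact }K\subset\Om.
\end{equation}

Let $\pi(x,\xi)$ be the orthogonal projection onto $\ker\sigma(x,\xi)$. Let $\sigma^+(x,\xi)$ be the inverse of $\sigma(x,\xi)$ on $(\ker\sigma)^\perp$, extended by zero. Since the rank is constant, both are smooth for $\xi\neq0$. They are homogeneous in $\xi$ of degrees $0$ and $-1$.

Take a compact neighborhood $K_0\subset\Om$ of $\supp u$, and a real $\zeta\in C_0^\infty(\Om)$ equal to $1$ near $K_0$. Choose a self-adjoint classical pseudodifferential operator $\Pi$ of order $0$ with principal symbol $\zeta\pi$, whose kernel is supported in $K\times K$ for some compact $K$ with $K_0\subset K\subset\Om$. We use the standard symbol calculus, and the fact that such operators of order $0$ and $-1$ map $L^p$ to $L^p$ and $W^{1,p}$, respectively, for $1<p<\infty$ \cite[Chapter VI]{St}.

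Consider $T=\Pi V\Pi$ in $L^2$, on the domain $L^2\cap\bigcup_{p>2}L^p$. It is symmetric and leaves this domain invariant. The operator $\Pi$ is bounded on $L^p$ uniformly for $2\leq p\leq4$. Applying H\"older's inequality $n$ times, with the exponents $1/p_j=1/4+j/(4n)$, we obtain
\[
\|T^n\phi\|_2\leq\big(C\|V\|_{L^{4n}(K)}\big)^n\|\phi\|_{L^4},\qquad\phi\in L^2\cap L^4 .
\]
By \eqref{E:2.11} and Theorem~\ref{T:N}, $T$ is essentially self-adjoint.

\medskip\noindent
\textit{\underline{Step 4.} Part ii.: conclusion.} Fix $q\in(1,2)$ so close to $2$ that $W^{1,q}(\IR^d)\subset L^{q'}(\IR^d)$, where $1/q+1/q'=1$. Let $X$ be the space of $\phi\in L^2$ supported in $K_0$ with $L_0\phi\in L^q$, normed by $\|\phi\|_2+\|L_0\phi\|_{L^q}$. Then $u\in X$, because $L_0u=f-Vu$.

Since $\sigma\pi=\pi\sigma=0$, the operators $L_0\Pi$ and $\Pi L_0$ have order $0$. Since $1-\pi=\sigma^+\sigma$, we have $1-\Pi=QL_0+R$ on $X$, with $Q$ and $R$ of order $-1$. Thus
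\begin{equation}\label{E:2.12}
1-\Pi:X\to L^{q'}\qquad\text{and}\qquad V(1-\Pi):X\to L^2\qquad\text{are bounded}.
\end{equation}
In particular,
\[
\Pi V\Pi u=\Pi f-\Pi L_0u-\Pi V(1-\Pi)u\in L^2 .
\]
By $L^p$--$L^{p'}$ duality it follows that $u\in\cD(T^*)$ and $T^*u=\Pi V\Pi u$. By Step 3, $(u,T^*u)$ is real.

By \eqref{E:2.12}, the form
\[
\mathfrak q(\phi,w)=(\phi,L_0\Pi w)+(L_0\phi,(1-\Pi)w)+(\phi,V(1-\Pi)w)+(V(1-\Pi)\phi,\Pi w)
\]
is continuous on $X\times X$. For smooth $\phi$ it equals $(\phi,Lw-\Pi V\Pi w)$, so $\mathfrak q(\phi,\phi)$ is real for such $\phi$. By Lemma~\ref{L:3}, mollifications $\phi_n$ of $u$ converge to $u$ in $X$. Hence $\mathfrak q(u,u)=\lim\mathfrak q(\phi_n,\phi_n)$ is real. On the other hand,
\[
\mathfrak q(u,u)=\lim\mathfrak q(\phi_n,u)=\lim\,(\phi_n,f-T^*u)=(u,f)-(u,T^*u).
\]
So $(u,f)$ is real, and the proof is complete.
\end{proof}

\section{Consequences}\label{S:3}

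We now make the Carleman condition explicit. Throughout this section \eqref{E:2.1} and \eqref{E:2.2} are assumed. We say that a condition on compactly supported functions holds \emph{locally} if it is satisfied by $F=\zeta\,(V\oplus E^{1/2}-F')$ for every $\zeta\in C_0^\infty(\Om)$, where $F'$ is some fixed locally bounded function. In particular, a locally bounded weight can be ignored. We write
\[
\omega_p(h)=\sup_{|z|\leq h}\|F(\cdot+z)-F\|_{L^p}.
\]
By H\"older's inequality,
\begin{equation}\label{E:3.1}
\Theta_F(r,h)\leq|B_r|^{-1/p}\,\omega_p(h),\qquad 2\leq p<\infty .
\end{equation}

First, the mean oscillation need only be bounded along one sequence of scales.

\begin{corollary}\label{C:1}
If $\liminf_{r\to0}\Theta_F(r,r)<\infty$ holds locally, then $\ID$ is essentially self-adjoint. This is the case if $V,E^{1/2}\in\BMO_\loc(\Om)$.
\end{corollary}

\begin{proof}
Since $\omega_2(h)\to0$,we can choose $r_l\leq r_{l-1}/2$ inductively so that $\Theta_F(r_l,r_l)\leq C$ and, by \eqref{E:3.1}, $\Theta_F(r_m,r_l)\leq2^{-l}$ for all $m<l$. Then the $\mu_n$ are bounded. The last assertion follows from the John--Nirenberg inequality \cite[Chapter IV]{St}, which gives $\Theta_F(r,r)\leq C\|F\|_{\BMO}$.
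\end{proof}

\begin{corollary}\label{C:2}
The Fr\'echet space of Hermitian potentials in $L^2_\loc(\Om)$ contains a dense $G_\delta$ set $\mathcal G$ with the following property. If $V\in\mathcal G$, then $\ID$ is essentially self-adjoint for all $A^j$ and all locally bounded $E$ satisfying \eqref{E:2.1} and \eqref{E:2.2}. Every Hermitian $V\in L^2_\loc(\Om)$ is a sum of two elements of $\mathcal G$.
\end{corollary}

\begin{proof}
Choose real $\zeta_i\in C_0^\infty(\Om)$ such that the interiors of the sets $\{\zeta_i=1\}$ cover $\Om$. For each $i$ and $N$, consider the set of $V$ such that $\Theta_{\zeta_iV}(r,r)<1$ for some $r<1/N$. It is open by \eqref{E:3.1}, and dense because it contains the smooth potentials. Let $\mathcal G$ be the intersection of these sets. For $V\in\mathcal G$, each $\zeta_iV$ satisfies the Carleman condition by the preceding proof, so Theorem~\ref{T:1}i.\ applies. Finally, $\mathcal G\cap(V-\mathcal G)\neq\emptyset$ for every $V$, by Baire's theorem.
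\end{proof}

The oscillation may also tend to infinity as $r\to0$, provided that it decreases when the shift $h$ is small compared with $r$.

\begin{corollary}\label{C:3}
Suppose that locally
\begin{equation}\label{E:3.2}
\Theta_F(r,h)\leq C\,\frac{b(h)}{\kappa(r)},\qquad0<h\leq r\leq1,
\end{equation}
where $\kappa,b$ are positive, continuous and nondecreasing on $(0,1]$, and $b(2h)\leq2b(h)$. If \eqref{E:1.4} holds, then $\ID$ is essentially self-adjoint.
\end{corollary}

\begin{proof}
If $\kappa(0+)>0$, apply Corollary~\ref{C:1}. Otherwise $\kappa(0+)=0$, and $b(0+)=0$ because the integral diverges. Put $r_1=1$, and let $r_{n+1}$ be the largest $r\leq r_n/2$ such that $\kappa(r)\leq\kappa(r_n)/2$ and $b(r)\leq b(r_n)/2$. For $m\leq n\leq l$ we have
\[
\frac{b(r_l)}{\kappa(r_m)}\leq2^{-(l-m)}\frac{b(r_n)}{\kappa(r_n)},
\]
so $\mu_n\leq1+Cb(r_n)/\kappa(r_n)$. By maximality and the doubling of $b$, either $\kappa(r_{n+1})=\kappa(r_n)/2$ or $b(r_{n+1})=b(r_n)/2$. Hence
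\[
\int_{r_{n+1}}^{r_n}\frac{d\kappa}{b}\leq\frac{\kappa(r_n)}{b(r_{n+1})}\leq2\,\frac{\kappa(r_n)}{b(r_n)}+2\,\frac{\kappa(r_{n+1})}{b(r_{n+1})} .
\]
Thus $\sum\kappa(r_n)/b(r_n)=\infty$, and \eqref{E:2.3} follows.
\end{proof}

Taking $\kappa(r)=r^{d/p}$ and $b=\omega_p$, and using \eqref{E:3.1}, we obtain:

\begin{corollary}\label{C:4}
Let $2\leq p<\infty$. If $\int_0^1r^{d/p-1}\,\omega_p(r)^{-1}\,dr=\infty$ holds locally, then $\ID$ is essentially self-adjoint.
\end{corollary}

For instance, let $E$ be locally bounded, and let $Y$ be a smooth Hermitian function on the unit sphere. For
\begin{equation}\label{E:3.3}
V(x)=\log(1/|x|)\,Y(x/|x|)
\end{equation}
and $p>\max(d,2)$, one has $\omega_p(h)\leq Ch^{d/p}\log(1/h)$ for small $h$. So \eqref{E:3.3} is allowed for every complete system, although it is not in $\BMO_\loc$ unless $Y$ is constant. Section~\ref{S:5} shows that the logarithm cannot be raised to any power larger than $1$.

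\section{Optimality}\label{S:4}

In this section $\Om=\IR^2$, with coordinates $(t,x)$, and $k=2$. We take
\begin{equation}\label{E:4.1}
L_0=D_t+a(t)D_x,\qquad a\in C_0^\infty(\IR)\ \text{real and symmetric}.
\end{equation}
Our weights satisfy $E\geq1$, so the velocity matrix is bounded and \eqref{E:2.2} holds. The examples extend to all $d\geq2$ and $k\geq2$ by adding variables and components on which $L$ does not act.

\begin{theorem}\label{T:2}
Let $\kappa,b$ be positive, continuous and nondecreasing on $(0,1]$, with $\kappa(r)/\sqrt r$ and $b(r)/\kappa(r)$ nonincreasing. Suppose that \eqref{E:1.4} fails. Then there is an operator \eqref{E:4.1} for which $\ID$ is not essentially self-adjoint in either of the following two cases:
\begin{itemize}
\item[i.] $E=1$ and $V=F$;
\item[ii.] $V=0$ and $E^{1/2}=1+F$, with $F\geq0$.
\end{itemize}
In each case $F$ is a suitable compactly supported Hermitian function in $L^2$ which satisfies \eqref{E:3.2}.

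Moreover, given any nondecreasing $\Phi:[0,\infty)\to[0,\infty)$, there are examples of both kinds in which, in place of \eqref{E:3.2}, $\Phi(\|F\|)$ is locally integrable.
\end{theorem}

Together with Corollary~\ref{C:3}, this shows that \eqref{E:1.4} is necessary and sufficient for these pairs $(\kappa,b)$. Take $b=1$, and let $\kappa$ tend to zero arbitrarily slowly. We then see that no bound on the mean oscillation which tends to infinity can replace the hypothesis of Corollary~\ref{C:1}.

The idea is to regard $t$ as time. A potential of size $1/\tau$, acting for a time $\tau$, can imprint an arbitrarily fine pattern of signs on a wave. For the right pattern, the smooth operator $L_0$ then compresses the wave by an arbitrarily large factor. Iteration sends all the energy into a point in finite time.

\begin{proof}
Let $\ell_n\leq4^{-n}$, $n\geq1$, be strictly decreasing powers of $1/4$. Let $\tau_n\geq n^{-2}$, with $\sum\tau_n<\infty$. Both sequences will be chosen in Step 4.

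\medskip\noindent
\textit{\underline{Step 1.} The pattern of signs.} Let $e_1,e_2$ be the standard basis and $e=(e_1+e_2)/\sqrt2$. Let $P_j$ be the orthogonal projection onto $e_2$ for even $j$, and onto $e$ for odd $j$. Define unitary groups on $L^2(\IR)^2$ by
\[
R_j(s)Y=(1-P_j)Y+P_jY(\cdot-s).
\]
Put $U_n=\ell_n^{-1/2}\chi_{[0,\ell_n)}\,e$. Fix $n$, and write $\ell=\ell_{n+1}$ and $\ell_n=2^m\ell$, so that $m$ is even. We call the intervals $[i\ell,(i+1)\ell)$, $i\in\mathbb Z$, \emph{cells}. Define
\[
Y_0=U_{n+1},\qquad Y_{j+1}=R_j(2^j\ell)Y_j,\quad0\leq j\leq m .
\]

We claim that $Y_j$ is real, constant on cells, and supported in $[0,2^j\ell)$, and that on this interval
\[
|Y_j|^2=(2^j\ell)^{-1}=2\,|P_jY_j|^2 .
\]
This is clear for $j=0$. If it holds for $j$, then $Y_{j+1}$ has the required modulus. It takes values in the kernel of $P_j$ on the first half of its support, and in the range of $P_j$ on the second half. Both lines make an angle $\pi/4$ with the range of $P_{j+1}$. This proves the claim.

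Since $m$ is even, $Y_{m+1}$ equals $\pm(2\ell_n)^{-1/2}e_1$ on each cell of $[0,\ell_n)$, and $\pm(2\ell_n)^{-1/2}e_2$ on each cell of $[\ell_n,2\ell_n)$. The function $R_0(\ell_n)U_n$ has the same form, with all signs positive. So there is a union of cells $Z_n\subset[0,2\ell_n)$ with
\begin{equation}\label{E:4.2}
Y_{m+1}=(1-2\chi_{Z_n})\,R_0(\ell_n)U_n .
\end{equation}

\medskip\noindent
\textit{\underline{Step 2.} The wave.} Fix a smooth nondecreasing function on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. On any time interval, $\vartheta(t)$ denotes this function transplanted affinely to that interval. Put $t_n=-3\sum_{i\geq n}\tau_i$, and divide $[t_n,t_{n+1}]$ into consecutive intervals $J_n'$, $J_n$, $J_n''$ of length $\tau_n$. Let $\Sigma=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$. We define $\Psi$, $a$ and a Hermitian function $W$ as follows. Each of them is zero wherever it is not specified.
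\begin{itemize}
\item On $[t_1-1,t_1]$, put $\Psi=\vartheta U_1$.
\item On $J_n'$, put $\Psi=R_0(\ell_n\vartheta)U_n$ and $a=\ell_n\vartheta'P_0$.
\item On $J_n$, put $\Psi=\exp(-i\pi\vartheta\chi_{Z_n}\Sigma)\,R_0(\ell_n)U_n$ and $W=\pi\vartheta'\chi_{Z_n}\Sigma$. By \eqref{E:4.2}, $\Psi$ ends at $Y_{m+1}$.
\item Divide $J_n''$ into consecutive intervals indexed by $\nu=0,\dots,m$, of lengths at least $\tau_n/(2(\nu+1)^2)$. On the $\nu$-th one, with $j=m-\nu$, put
\[
\Psi=R_j\big(2^{-\nu}\ell_n(1-\vartheta)\big)Y_j,\qquad a=-2^{-\nu}\ell_n\vartheta'P_j .
\]
Here $\Psi$ passes from $Y_{j+1}$ to $Y_j$, so that finally $\Psi(t_{n+1})=U_{n+1}$.
\end{itemize}

On $[t_n,t_{n+1}]$ we have $\|\partial_t^pa\|\leq C_p\ell_n\tau_n^{-p-1}\leq C_p4^{-n}n^{2p+2}$ for every $p\geq0$. Hence $a\in C_0^\infty(\IR)$. Also $\|W\|_2^2\leq C\sum\ell_n/\tau_n<\infty$.

The function $\Psi$ is real, and $t\mapsto\Psi(t)$ is continuous in $L^2(\IR)^2$ for $t<0$. For $t\in[t_n,t_{n+1}]$, $\Psi(t)$ has norm $1$ and is supported in $[0,2\ell_n]$. In particular $\Psi\in L^2(\IR^2)^2$. By construction, in the sense of distributions on $\{t<0\}$,
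\begin{equation}\label{E:4.3}
L_0\Psi=H-W\Psi,
\end{equation}
where $H=-i\vartheta'U_1$ on $[t_1-1,t_1]$ and $H=0$ elsewhere.

For $\phi\in C_0^1(\IR^2)^2$ and $t\in[t_n,t_{n+1}]$, we have $|\int\langle\phi(t,x),\Psi(t,x)\rangle\,dx|\leq C\ell_n^{1/2}$. Thus integration by parts produces no boundary term at $t=0$. Since $W\Psi\in L^1$, equation \eqref{E:4.3} holds weakly on all of $\IR^2$. Finally,
\begin{equation}\label{E:4.4}
\im\,(\Psi,H)=-\int\vartheta\vartheta'\,dt=-\tfrac12 .
\end{equation}

\medskip\noindent
\textit{\underline{Step 3.} Failure of essential self-adjointness.} In case i., take $F=W$. Then $\Psi\in\cD(\ID^*)$ and $\ID^*\Psi=H$. By \eqref{E:4.4}, $\ID^*$ is not symmetric, so $\ID$ is not essentially self-adjoint.

In case ii., note that $\Sigma\Psi\perp\Psi$ pointwise, because $\Psi$ is real. On $J_n\times Z_n$, let $F$ be $\vartheta'$ times the orthogonal projection onto $\Sigma\Psi$, and let $F=0$ elsewhere. Then $F\in L^2$, and
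\[
E^{1/2}\Psi=\Psi,\qquad|E^{-1/2}W\Psi|\leq\pi|\Psi| .
\]
Thus $\Psi$ and $E^{-1}(H-W\Psi)$ belong to $\cH_E$. By \eqref{E:4.3}, $\Psi\in\cD(\ID^*)$ and $\dlab\Psi,\ID^*\Psi\drab_E=(\Psi,H)$. Again $\ID^*$ is not symmetric.

\medskip\noindent
\textit{\underline{Step 4.} Choice of the parameters.} In both cases $F=\sum F_n$, where $F_n$ is supported in $J_n\times[0,2\ell_n]$, is constant in $x$ on cells of length $\ell_{n+1}$, and satisfies
\begin{equation}\label{E:4.5}
\|F_n\|\leq C\tau_n^{-1},\qquad\|\partial_tF_n\|\leq C\tau_n^{-2}\leq C\tau_n^{-1}\ell_n^{-1},
\end{equation}
with an absolute constant $C$. To obtain the last assertion of the theorem, take $\tau_n=n^{-2}$ and choose $\ell_n$ so small that $\ell_n\Phi(Cn^2)\leq1$.

For \eqref{E:3.2}, recall that $\kappa(0+)=0$ and $\int_0^1d\kappa/b<\infty$. Put $\ell_0=1$, and let $\ell_{n+1}$ be the largest power of $1/4$ with $\kappa(\ell_{n+1})\leq\kappa(\ell_n)/2$. Since $\kappa(r/4)\geq\kappa(r)/2$, we have $\kappa(\ell_n)\leq4\kappa(\ell_{n+1})$. The monotonicity of $b/\kappa$ then gives $b(\ell_n)\leq4b(\ell_{n+1})$. Set
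\[
\tau_n=n^{-2}+\kappa(\ell_n)/b(\ell_n).
\]
This is summable, because $\int_{\ell_{n+1}}^{\ell_n}d\kappa/b\geq\kappa(\ell_n)/(2b(\ell_n))$.

Let $0<h\leq r\leq1$ and $|s|,|z|\leq h$. Let $I$ be an interval of length $2r$, and put $\varrho=\min(r,\ell_{n+1})$. For every $t$,
\begin{equation}\label{E:4.6}
\frac1r\int_I\|F_n(t+s,x+z)-F_n(t,x)\|^2\,dx\leq\frac C{\tau_n^2}\,\min\Big(1,\frac{\ell_n}r\Big)\min\Big(1,\frac h\varrho\Big).
\end{equation}
Indeed, the integrand vanishes outside a subset of $I$ of measure $C\min(r,\ell_n)$. The shift in $t$ is handled by \eqref{E:4.5}. The shift in $x$ contributes only within distance $h$ of a jump, and at most $C\min(r,\ell_n)/\varrho$ jumps lie within distance $h$ of $I$.

Next we claim that
\begin{equation}\label{E:4.7}
\tau_n^{-1}\min(1,\ell_n/r)^{1/2}\leq4\,b(\varrho)/\kappa(r).
\end{equation}
If $r\leq\ell_{n+1}$, this follows from $\tau_n^{-1}\leq b(\ell_n)/\kappa(\ell_n)\leq b(r)/\kappa(r)$. If $r>\ell_{n+1}$, it follows from $\min(1,\ell_n/r)^{1/2}\leq\kappa(\ell_n)/\kappa(r)$ and $b(\ell_n)\leq4b(\ell_{n+1})$.

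Since $b$ is nondecreasing and $b(r)/\sqrt r$ is nonincreasing, $b(\varrho)\min(1,h/\varrho)^{1/2}\leq b(h)$. With \eqref{E:4.7}, this bounds the right side of \eqref{E:4.6} by $Cb(h)^2/\kappa(r)^2$. For given $t$ and $s$, at most two indices $n$ contribute. Averaging in $t$ gives \eqref{E:3.2}.
\end{proof}

In case i., one may replace $\Sigma$ by the identity matrix throughout. The potential is then a real scalar function.

\section{Applications to wave propagation}\label{S:5}

For the systems of classical physics, essential self-adjointness expresses the confinement of energy to $\Om$; see \cite[Section 4]{NN}. Hermitian terms of order zero describe effects which do no work, such as the Coriolis force or a Hall current.

\begin{example}[Acoustic waves]
In a fluid at rest the state is $\Psi=(v,w)$, where $v$ is the velocity and $w$ the pressure, and
\begin{equation}\label{E:5.1}
L_0\Psi=-i(\nabla w,\ \diver v).
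\end{equation}
The weight $E$ contains the density and the compressibility, and the symbol has constant rank $2$. Assume \eqref{E:2.2} and $E^{\pm1}\in L^\infty_\loc$. By Theorem~\ref{T:1}ii., energy is confined for every potential satisfying \eqref{E:2.4}. An example is a Coriolis term with $\exp(c\|V\|)\in L^1_\loc$ for some $c>0$, since then $\|V\|_{L^p(K)}=O(p)$.

Convection by a locally Lipschitz flow $U$ adds $U\cdot\xi$ times the identity to the symbol, and the rank need no longer be constant. Theorem~\ref{T:1}i.\ and the corollaries of Section~\ref{S:3} still apply.
\end{example}

\begin{example}[Maxwell's equations]
Here $\Psi=(\mathcal E,\mathcal B)$ consists of the electric and magnetic fields, $E$ is formed from the permittivity and the permeability, and
\begin{equation}\label{E:5.2}
L_0\Psi=-i(-\curl\mathcal B,\ \curl\mathcal E).
\end{equation}
The symbol has constant rank $4$. So, under \eqref{E:2.2}, Theorem~\ref{T:1}ii.\ applies to all measurable media with $E^{\pm1}\in L^\infty_\loc$ and all potentials satisfying \eqref{E:2.4}.
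\end{example}

For both systems, \eqref{E:2.4} cannot be weakened.

\begin{proposition}\label{P:1}
Let $\Lambda:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\int_0^\infty dp/\Lambda(p)<\infty$. Let $E=1$, and let $L_0$ be \eqref{E:5.1} on $\IR^2$ or $\IR^3$, or \eqref{E:5.2} on $\IR^3$. Then there is a real symmetric $V$ such that $\|V\|_{L^p(K)}\leq C_K\Lambda(p)$ for all $p\geq2$ and all compact $K$, and $\ID$ is not essentially self-adjoint.
\end{proposition}

\begin{proof}
We begin with \eqref{E:5.1} on $\IR^2$. For $s\geq1$ define $\gamma(s)>0$ by
\[
\gamma(s)^2=\frac1{s^2}\int_0^s\frac{t\,dt}{\Lambda(t)} .
\]
Then $\gamma^2\geq1/(2\Lambda)$ and $\int_1^\infty\gamma^2\,ds<\infty$. Differentiation gives $-\gamma/s\leq\gamma'\leq0$. Hence
\begin{equation}\label{E:5.3}
\gamma(s)^{-2}\leq\gamma(p)^{-2}\max(1,s/p)^2\leq2\Lambda(p)\,e^{s/p},\qquad s,p\geq1.
\end{equation}

Use polar coordinates $(r,\theta)$, with unit vectors $e_r,e_\theta$, and put $s=\log(1/r)$. For $0<r<1/e$ define
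\[
v=\nabla^\perp\big(\gamma e^{i\theta}\big)=-\frac{e^{i\theta}}r\big(i\gamma\,e_r+\gamma'e_\theta\big),\qquad w=\frac{i\,e^{i\theta}}\gamma,\qquad V=\frac{e_re_\theta^T+e_\theta e_r^T}{\gamma^2}\oplus0,
\]
and let $V=0$ elsewhere. By \eqref{E:5.3},
\[
\|V\|_{L^p}^p=2\pi\int_1^\infty\gamma^{-2p}e^{-2s}\,ds\leq2\pi\,(2\Lambda(p))^p .
\]
The function $\Psi=(v,w)$ is square integrable on $\{r<1/e\}$. We have $\diver v=0$ and
\[
i\nabla w=-\frac{e^{i\theta}}{r\gamma^2}\big(\gamma'e_r+i\gamma\,e_\theta\big)=\frac{e_re_\theta^T+e_\theta e_r^T}{\gamma^2}\,v .
\]
So $L\Psi=0$ on the punctured disc. The radial flux is $\langle\Psi,\sigma(e_r)\Psi\rangle=2\operatorname{Re}(\overline w\,v\cdot e_r)=-2/r$.

Let $g(r)$ be smooth and real, equal to $1$ near $0$ and supported in $\{r<1/e\}$. Put $u=g\Psi$. Away from the origin, $Lu=-ig'\sigma(e_r)\Psi\in L^2$. Let $\eta_\varepsilon=\eta(\cdot/\varepsilon)$, where $\eta$ is smooth, vanishes near $0$, and equals $1$ outside $B_1$. In the plane $\|\nabla\eta_\varepsilon\|_2$ is independent of $\varepsilon$. Therefore, for $\phi\in C_0^1(\IR^2)^3$,
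\[
|(\sigma(\nabla\eta_\varepsilon)\phi,u)|\leq C\|u\|_{L^2(B_\varepsilon)}\to0 .
\]
Testing with $\eta_\varepsilon\phi$ and letting $\varepsilon\to0$ shows that $u\in\cD(\ID^*)$. Since
\[
\im\,(u,\ID^*u)=4\pi\int gg'\,dr=-2\pi\neq0,
\]
$\ID$ is not essentially self-adjoint.

On functions of $(x_1,x_2)$, the operator \eqref{E:5.1} on $\IR^3$ reduces to the planar one when $v_3=0$. So does \eqref{E:5.2}, with $\mathcal E=(-v_2,v_1,0)$ and $\mathcal B=(0,0,w)$. Extend $V$ by zero to the other components, and multiply $u$ by a nonzero real $\chi(x_3)\in C_0^\infty(\IR)$. This adds the term $-i\chi'A^3u\in L^2$, which does not contribute to $(\chi u,\ID^*(\chi u))$ because $\int\chi\chi'=0$. The conclusion follows.
\end{proof}

The same construction works with $\gamma(s)=s^{-(1+\varepsilon)/2}$, for any $\varepsilon>0$. It gives a planar potential equal to $\log^{1+\varepsilon}(1/|x|)\,Y(x/|x|)$ near the origin, for which essential self-adjointness fails. Thus the power of the logarithm in \eqref{E:3.3} is optimal, even for constant $A^j$.

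\begin{thebibliography}{99}

\bibitem{BS} L.~Bandara, H.~Saratchandran, Essential self-adjointness of powers of first-order differential operators on non-compact manifolds with low-regularity metrics, arXiv:1606.06190.

\bibitem{Be} Yu.~M.~Berezanskii, \textit{Expansions in eigenfunctions of selfadjoint operators}, Amer. Math. Soc., Providence, 1968.

\bibitem{Br} P.~Brenner, The Cauchy problem for symmetric hyperbolic systems in $L_p$, \textit{Math. Scand.} {\bf 19} (1966), 27--37.

\bibitem{Ch1} P.~R.~Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, \textit{J. Functional Analysis} {\bf 12} (1973), 401--414.

\bibitem{Ch2} P.~R.~Chernoff, Schr\"odinger and Dirac operators with singular potentials and hyperbolic equations, \textit{Pacific J. Math.} {\bf 72} (1977), 361--382.

\bibitem{CCFS} A.~Cheskidov, P.~Constantin, S.~Friedlander, R.~Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, \textit{Nonlinearity} {\bf 21} (2008), 1233--1252.

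\bibitem{CJMO} A.~Clop, R.~Jiang, J.~Mateu, J.~Orobitg, Linear transport equations for vector fields with subexponentially integrable divergence, arXiv:1502.05303.

\bibitem{CRW} R.~R.~Coifman, R.~Rochberg, G.~Weiss, Factorization theorems for Hardy spaces in several variables, \textit{Ann. of Math.} {\bf 103} (1976), 611--635.

\bibitem{CM} M.~G.~Cowling, A.~Martini, Sub-Finsler geometry and finite propagation speed, arXiv:1205.4087.

\bibitem{Fa} H.~O.~Fattorini, Weak and strong extensions of first-order differential operators in $\IR^n$, \textit{J. Differential Equations} {\bf 34} (1979), 353--360.

\bibitem{Fr} K.~O.~Friedrichs, The identity of weak and strong extensions of differential operators, \textit{Trans. Amer. Math. Soc.} {\bf 55} (1944), 132--151.

\bibitem{Go} M.~J.~E.~Golay, Complementary series, \textit{IRE Trans. Inform. Theory} {\bf 7} (1961), 82--87.

\bibitem{Mu} P.~B.~Mucha, Transport equation: extension of classical results for $\diver b\in\BMO$, arXiv:0806.1902.

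\bibitem{NN} G.~Nenciu, I.~Nenciu, On essential self-adjointness for first order differential operators on domains in $\IR^d$, arXiv:1803.08106.

\bibitem{NNO} G.~Nenciu, I.~Nenciu, R.~Obermeyer, Essential self-adjointness of symmetric first-order differential systems and confinement of Dirac particles on bounded domains in $\IR^d$, arXiv:2010.09816.

\bibitem{Nu} A.~E.~Nussbaum, Quasi-analytic vectors, \textit{Ark. Mat.} {\bf 6} (1965), 179--191.

\bibitem{Pa} E.~Yu.~Panov, On symmetric systems of transport equations, arXiv:2608.19835.

\bibitem{Ru} W.~Rudin, Some theorems on Fourier coefficients, \textit{Proc. Amer. Math. Soc.} {\bf 10} (1959), 855--859.

\bibitem{SW} J.~R.~Schulenberger, C.~H.~Wilcox, Coerciveness inequalities for nonelliptic systems of partial differential equations, \textit{Ann. Mat. Pura Appl.} {\bf 88} (1971), 229--305.

\bibitem{St} E.~M.~Stein, \textit{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

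\bibitem{Yu} V.~I.~Yudovich, Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid, \textit{Math. Res. Lett.} {\bf 2} (1995), 27--38.

\end{thebibliography}
\end{document}
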